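\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newenvironment{pf}{\noindent{\bf Proof:} }{$\quad\Box$\par\medskip}
\newcommand{\eps}{\epsilon}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\wti}{\widetilde}

\title{\bf Superintegrable surfaces of revolution\\ with integrals of any degree:\\ a short proof of Valent's theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Valent constructed superintegrable (SI) geodesic flows on surfaces of revolution with one linear integral and two extra integrals of arbitrary degree in the momenta. We give a short proof of his two theorems, including the explicit coefficients of the integrals. A one-line computation produces an integral $Y$ which is rational in the momenta, and the two polynomial integrals come from $Y$ and $Y^2$ by clearing denominators.

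An appendix extends the argument to the case where the polynomial governing the construction has multiple or complex zeroes.
\end{abstract}

\noindent MSC numbers: 37J35, 53D25, 70H06.

\tableofcontents

\section{Introduction}
Surfaces whose geodesic flow has a polynomial integral of high degree are hard to find. On the sphere, Kiyohara \cite{Ki} proved that they exist in every degree, and Matveev \cite{Ma} showed that these examples have no non-trivial integral of lower degree. Explicit examples are mostly found among the SI surfaces of revolution. There the quadratic case goes back to Koenigs \cite{Ko}, the cubic case was studied by Matveev and Shevchishin \cite{MS} and by Valent, Duval and Shevchishin \cite{VDS}, and the quartic case by Novichkov \cite{No}.

Valent \cite{V1} reached every degree with the metrics
\begin{equation}\label{metric}
g=\frac{\dot x^2}{a^2}\,da^2+\frac{dy^2}{a},\qquad\quad
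x(a)=\frac{\nu}{2}\,a+\sum_{i=1}^n\frac{\xi_i}{\sqrt{\eps_i(a-a_i)}}.
\end{equation}
His Theorems 1 and 2 give two explicit integrals $S_1$ and $S_2$, of degree $2n$ when $\nu=0$ and of degree $2n+1$ otherwise. His proof works coefficient by coefficient. It solves a differential system for $S_1$ by recurrence, then a linear ODE of order $n$ for $x$. It changes basis through a binomial identity, integrates a second system for $S_2$, and simplifies the outcome with identities between symmetric functions. The sequel \cite{V2} follows the same scheme for multiple real roots, and we know of no other proof.

Our purpose is to show that none of these steps is needed. Along a geodesic, with energy $H$ and Clairaut constant $P_y$, the quantity
\[
Y=y-P_y\int\frac{dx}{\sqrt{H-a\,P_y^2}}
\]
is constant. For the metrics (\ref{metric}) this quadrature is a sum of simple fractions in the momenta. If $G$ is their common denominator, then
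\[
S_1=G\,Y,\qquad\qquad S_2=\tfrac12\,G\,(Y^2-K),
\]
where $K$ is a function of $H$ and $P_y$ which removes the double poles of $Y^2$.

The constant $Y$ is the classical one of Jacobi's method. Its use to build polynomial integrals is familiar from Kalnins, Kress, Miller and Pogosyan \cite{KKMP} and from Tsiganov \cite{Ts}; see also \cite[Section 6.1]{MPW}. The relation between $S_1^2$ and $S_2$ is due to Valent, who obtains it at the end of his computation, whereas we use it to construct $S_2$. Algebraic relations between integrals serve as a construction tool, in a different way, in \cite{Ma,DMPS}. Our contribution is the resulting proof, which relies on no result from these papers.

Part I proves the theorem for even degrees. Part II obtains the odd degrees by adding one term to $Y$. A few remarks form the Conclusion. The Appendix, which is not used in the two theorems, deals with multiple and complex zeroes and recovers Valent's linear ODE.

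\part{Even degree integrals}

Let $I\subset(0,+\infty)$ be an open interval and $x(a)$ a smooth function on $I$ whose derivative $\dot x$ does not vanish. On $T^*(I\times{\mathbb R})$, with $\{P_a,a\}=\{P_y,y\}=1$, we consider the hamiltonian
\begin{equation}\label{ham}
H=\Pi^2+a\,P_y^2,\qquad\qquad \Pi=\frac{a}{\dot x}\,P_a .
\end{equation}
It commutes with $P_y$, so any function of $H$ and $P_y$ is an integral.

Fix $n\geq1$, real numbers $a_i$ and $\xi_i$, and signs $\eps_i$ such that $\De_i=\eps_i(a-a_i)$ is positive on $I$, for $i=1,\ldots,n$. We put\footnote{As in \cite{V1}, $F$ is monic; a leading coefficient would only multiply $G$, $S_1$ and $S_2$ by a constant. In \cite{V1} the $a_i$ are distinct ($F$ is ``simple''), but we will not use this.}
\[
F(a)=\prod_{i=1}^n(a-a_i)=\sum_{k=0}^nA_k\,a^k
\]
and
\begin{equation}\label{defs}
x_i=\frac{\xi_i}{\sqrt{\De_i}},\qquad
L_i=H-a_i\,P_y^2=\Pi^2+(a-a_i)P_y^2,\qquad
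\Gamma=\prod_{i=1}^nL_i .
\end{equation}
All divisions take place on the dense open set $U=\{P_y\,\Gamma\neq0\}$. By continuity, a polynomial in the momenta which commutes with $H$ on $U$ does so everywhere.

Let $\si_k$, $\si^i_k$ and $\si^{ij}_k$ be the elementary symmetric functions of degree $k$ of, respectively, all the roots, all but $a_i$, and all but $a_i$ and $a_j$. They equal $1$ for $k=0$ and vanish when $k$ is negative or exceeds the number of variables. In particular $A_{n-k}=(-1)^k\si_k$. With $e_k=(-1)^kH^{n-k}P_y^{2k}$, expanding the products of the $L_i$ and using $\Pi^2=H-aP_y^2$ gives
\begin{equation}\label{vieta}
\begin{aligned}
\Gamma&=\sum_{k=0}^n\si_k\,e_k, &\quad
\frac{\Pi^2\,\Gamma}{L_i}&=\sum_{k=0}^n\big(\si^i_k+a\,\si^i_{k-1}\big)e_k,\\
-\frac{P_y^2\,\Gamma}{L_i}&=\sum_{k=1}^n\si^i_{k-1}\,e_k, &\quad
-\frac{P_y^2\,\Pi^2\,\Gamma}{L_iL_j}&=\sum_{k=1}^n\big(\si^{ij}_{k-1}+a\,\si^{ij}_{k-2}\big)e_k\quad(i\neq j).
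\end{aligned}
\end{equation}
These expansions serve only to read off Valent's coefficients at the end.

\section{The local form of the first integral}
The integrals of $H$ are the functions annihilated by the derivation
\[
\de=\frac{\dot x}{2a}\,\{H,\,\cdot\,\}.
\]

\begin{lem}\label{key}
For any choice of $x(a)$ we have
\begin{equation}\label{flow}
\de a=\Pi,\qquad \de\Pi=-\tfrac12\,P_y^2,\qquad \de y=\dot x\,P_y,\qquad
\de(\Pi\,x_i)=L_i\,\dot x_i .
\end{equation}
\end{lem}

\begin{pf}
The first three relations follow from $\{\Pi,a\}=a/\dot x$ and $\{H,y\}=2aP_y$. Since $x_i=-2(a-a_i)\dot x_i$, they give
\[
\de(\Pi\,x_i)=\Pi^2\,\dot x_i-\tfrac12\,P_y^2\,x_i=\big(\Pi^2+(a-a_i)P_y^2\big)\dot x_i ,
\]
which is the fourth one.
\end{pf}

\begin{prop}\label{rat}
For any choice of $x(a)$, the function
\begin{equation}\label{Z}
Z=-P_y\,\Pi\,\sum_{i=1}^n\frac{x_i}{L_i}
\end{equation}
satisfies $\de Z=-P_y\sum_i\dot x_i$. So, if $x=\sum_i x_i$, then $Y=y+Z$ is an integral on $U$.
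\end{prop}

\begin{pf}
This is Lemma \ref{key}, because $\de P_y=\de L_i=0$.
\end{pf}

The first polynomial integral will be $\Gamma\,Y$.

\section{The local form of the second integral}
The square of $Z$ has double poles, but their coefficients are conserved.

\begin{prop}\label{square}
For any choice of $x(a)$ we have\footnote{Sums over $i\neq j$ run over ordered pairs.}
\begin{equation}\label{Z2}
Z^2-K=\sum_i x_i^2\,\frac{P_y^2}{L_i}+\sum_{i\neq j}x_i\,x_j\,\frac{P_y^2\,\Pi^2}{L_iL_j},
\qquad K=-P_y^4\sum_i\frac{\eps_i\,\xi_i^2}{L_i^2}.
\end{equation}
\end{prop}

\begin{pf}
Square (\ref{Z}). In the diagonal terms substitute
\[
\Pi^2x_i^2=L_i\,x_i^2-(a-a_i)\,x_i^2\,P_y^2=L_i\,x_i^2-\eps_i\,\xi_i^2\,P_y^2 .
\]
The last term produces $K$.
\end{pf}

We now have everything needed for the first theorem.

\begin{thm}[{\cite[Theorem 1]{V1}}]\label{even}
For $x=\sum_i\xi_i/\sqrt{\De_i}$ the hamiltonian (\ref{ham}) has two integrals of degree $2n$ in the momenta,
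\begin{equation}\label{S}
S_1=Q_1+y\,G,\qquad\qquad S_2=Q_2+y\,Q_1+\frac{y^2}{2}\,G,
\end{equation}
where
\[
G=\sum_{k=0}^nA_{n-k}H^{n-k}P_y^{2k},\quad
Q_1=\sum_{k=1}^n\wti b_k\,H^{n-k}\,\Pi\,P_y^{2k-1},\quad
Q_2=\sum_{k=1}^n\wti c_k\,H^{n-k}P_y^{2k}
\]
and
\begin{align*}
\wti b_k&=(-1)^k\sum_i\frac{\xi_i}{\sqrt{\De_i}}\,\si^i_{k-1},\\
\wti c_k&=\frac{(-1)^{k+1}}{2}\bigg(\sum_i\frac{\xi_i^2}{\De_i}\,\si^i_{k-1}
+\sum_{i\neq j}\frac{\xi_i\,\xi_j}{\sqrt{\De_i\De_j}}\big(\si^{ij}_{k-1}+a\,\si^{ij}_{k-2}\big)\bigg).
\end{align*}
Each of the triples $(H,P_y,S_1)$ and $(H,P_y,S_2)$ is functionally independent on a dense open set, hence is a maximally SI system.
\end{thm}

\begin{pf}
We have $G=\Gamma$. Multiply (\ref{Z}) and (\ref{Z2}) by $\Gamma$. All the denominators cancel, and the second line of (\ref{vieta}) gives
\begin{equation}\label{Q}
\Gamma\,Z=Q_1,\qquad\qquad \tfrac12\,\Gamma\,(Z^2-K)=Q_2,
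\end{equation}
with the stated coefficients. Since $Y=y+Z$, this means that
\begin{equation}\label{SY}
S_1=G\,Y,\qquad\qquad S_2=\tfrac12\,G\,(Y^2-K).
\end{equation}
These are integrals because $Y$, $G$ and $K$ are.

As $H$ does not depend on $y$, any function $S$ satisfies
\[
\frac{\partial(H,P_y,S)}{\partial(P_a,P_y,y)}=\frac{2a}{\dot x}\;\Pi\;\partial_yS .
\]
Here $\partial_yS_1=G$ and $\partial_yS_2=G\,Y$, so both jacobians are non-zero on the dense open subset of $U$ where $\Pi\,Y\neq0$.
\end{pf}

\part{Odd degree integrals}

We keep the definitions of Part I but take
\begin{equation}\label{xodd}
x=\frac{\nu}{2}\,a+\sum_{i=1}^n\frac{\xi_i}{\sqrt{\De_i}},\qquad\qquad\nu\in{\mathbb R}.
\end{equation}
The quantities $\Pi$, $H$, $L_i$, $\Gamma$, $Z$ and $K$ are now built from this $x$. The relations (\ref{flow}), (\ref{Z2}) and (\ref{Q}) remain true, since none of them used the form of $x$.

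\section{The local form of the two integrals}

\begin{prop}\label{oddprop}
Let $Z_\nu=Z+\nu\,\Pi/P_y$ and $K_\nu=K+\nu^2H/P_y^2$. Then $Y_\nu=y+Z_\nu$ is an integral on $U$, and
\begin{equation}\label{Z2odd}
Z_\nu^2-K_\nu=Z^2-K-\nu^2a-2\nu\sum_ix_i\,\frac{\Pi^2}{L_i}.
\end{equation}
\end{prop}

\begin{pf}
Lemma \ref{key} and Proposition \ref{rat} give $\de Y_\nu=P_y\big(\dot x-\sum_i\dot x_i-\nu/2\big)=0$. For (\ref{Z2odd}), expand the square and use $\Pi^2-H=-aP_y^2$.
\end{pf}

\begin{thm}[{\cite[Theorem 2]{V1}}]\label{odd}
For $x$ given by (\ref{xodd}) the hamiltonian (\ref{ham}) has two integrals of the form (\ref{S}) and of degree $2n+1$, where now
\[
G=\sum_{k=0}^nA_{n-k}H^{n-k}P_y^{2k+1},\quad
Q_1=\sum_{k=0}^n\wti b_k\,H^{n-k}\,\Pi\,P_y^{2k},\quad
Q_2=\sum_{k=0}^n\wti c_k\,H^{n-k}P_y^{2k+1}
\]
and
\begin{align*}
\wti b_k&=(-1)^k\bigg(\nu\,\si_k+\sum_i\frac{\xi_i}{\sqrt{\De_i}}\,\si^i_{k-1}\bigg),\\
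\wti c_k&=\frac{(-1)^{k+1}}{2}\bigg(\nu^2a\,\si_k+2\nu\sum_i\frac{\xi_i}{\sqrt{\De_i}}\big(\si^i_k+a\,\si^i_{k-1}\big)\\
&\hspace{2.6cm}+\sum_i\frac{\xi_i^2}{\De_i}\,\si^i_{k-1}
+\sum_{i\neq j}\frac{\xi_i\,\xi_j}{\sqrt{\De_i\De_j}}\big(\si^{ij}_{k-1}+a\,\si^{ij}_{k-2}\big)\bigg).
\end{align*}
Again $(H,P_y,S_1)$ and $(H,P_y,S_2)$ are maximally SI systems.
\end{thm}

\begin{pf}
This time $G=P_y\,\Gamma$, and (\ref{Z2odd}) gives
\begin{align*}
G\,Z_\nu&=P_y\cdot\Gamma Z+\nu\,\Pi\,\Gamma,\\
\tfrac12\,G\,(Z_\nu^2-K_\nu)&=P_y\cdot\tfrac12\,\Gamma(Z^2-K)-\frac{P_y}{2}\Big(\nu^2a\,\Gamma+2\nu\sum_ix_i\,\frac{\Pi^2\,\Gamma}{L_i}\Big).
\end{align*}
On each right hand side the first term is known from (\ref{Q}), and the remaining ones are expanded by the first line of (\ref{vieta}). The results are the stated $Q_1$ and $Q_2$. So (\ref{SY}) holds with $Y_\nu$ and $K_\nu$ in place of $Y$ and $K$, and we conclude as in Theorem \ref{even}.
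\end{pf}

\section{Conclusion}
Both theorems come down to the identities
\[
\de(\Pi\,x_i)=L_i\,\dot x_i,\qquad\qquad (\Pi\,x_i)^2=L_i\,x_i^2-\eps_i\,\xi_i^2\,P_y^2 .
\]
Let us close with three remarks. In the odd case, read $Y_\nu$ and $K_\nu$ for $Y$ and $K$.
\begin{enumerate}
\item Valent's algebraic relation is immediate from (\ref{SY}):
\[
S_1^2-2G\,S_2=X,\qquad\qquad X=G^2K,
\]
and $X$ is visibly a polynomial in $H$ and $P_y$.
\item The conclusion of \cite{V1} asks for the algebra generated by the integrals. From (\ref{SY}) and $\{P_y,Y\}=1$ the chain rule gives
\[
\{P_y,S_1\}=G,\qquad\{P_y,S_2\}=S_1,\qquad\{S_1,S_2\}=G'\,S_2+\tfrac12\,X',
\]
where a prime denotes $\partial/\partial P_y$ at fixed $H$. Similar algebras occur in low degree in \cite{No,DMPS}.
\item Like the two theorems, our argument is local. We have not revisited the globally defined examples of \cite{V1,V2}.
\end{enumerate}

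\appendix
\section{Multiple and complex zeroes of $F$}
Closed forms of the integrals are given in \cite{V2} for multiple real zeroes, and the case of complex zeroes is left open there. Both cases can be treated at once by replacing partial fractions with division by $F$. We gather the coefficients in a generating polynomial, a device also used by Valent \cite{V3} for another family of metrics.

Let $F$ be any real monic polynomial of degree $n$ with no zero in $I$. For $N=2n$ or $N=2n+1$, and with $\la=H/P_y^2$, the Ansatz of \cite{V1} reads
\[
G=P_y^N\,F(\la),\qquad\qquad Q_1=\Pi\,P_y^{N-1}\,B(a,\la),
\]
where $B$ is a polynomial in $\la$ of degree less than $N/2$. Dots are derivatives at fixed $\la$. By (\ref{flow}) and $\Pi^2=(\la-a)P_y^2$, the function $S_1=Q_1+yG$ is an integral if and only if
\begin{equation}\label{master}
(a-\la)\,\dot B+\tfrac12\,B=\dot x\,F(\la).
\end{equation}

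Define $w(a,\la)$ as $\big(\eps_i(a-\la)\big)^{-1/2}$ for $\la$ near a real zero $a_i$ of $F$, with $\eps_i$ the sign of $a-a_i$, and as $(a-\la)^{-1/2}$ near a non-real zero. Principal branches are understood. Given a real polynomial $\rho(\la)$ of degree less than $n$, let $b_\rho(a,\la)$ be the Hermite interpolation polynomial of $\rho\,w$ at the zeroes of $F$, counted with multiplicity. It has degree less than $n$, it is real because $w$ commutes with conjugation, and its coefficient of $\la^{n-1}$ is
\[
x_\rho(a)=\sum_{F(z)=0}\ \mathop{\rm Res}_{\la=z}\ \frac{\rho(\la)\,w(a,\la)}{F(\la)} .
\]
For simple real zeroes this is $\sum_ix_i$ with $\xi_i=\rho(a_i)/F'(a_i)$.

\begin{prop}\label{general}
The solutions of (\ref{master}) are exactly
\[
B=\nu\,F-b_\rho,\qquad\qquad x=\frac\nu2\,a+x_\rho+{\rm const},
\]
where $\nu$ is a constant, equal to $0$ if $N$ is even. Given such a solution, perform the division in $\la$
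\begin{equation}\label{div}
(\la-a)\,B^2-\nu^2\la\,F^2=2\,F\,C+R,\qquad\qquad\deg R<n,
\end{equation}
and put $Q_2=P_y^N\,C$. Then (\ref{S}) defines two integrals of degree $N$, each of which forms a maximally SI system with $H$ and $P_y$.
\end{prop}

\begin{pf}
Write $B=\nu F-b$ with $\deg b<n$. The coefficient of $\la^{n+1}$ in (\ref{master}) gives $\dot\nu=0$. Modulo $F$ the equation becomes $2(a-\la)\dot b+b\equiv0$. Since $F(a)\neq0$, the factor $a-\la$ is invertible modulo $F$, so the solutions of this linear system form a space of dimension $n$. The $b_\rho$ are solutions, because $2(a-\la)\dot w+w=0$. They exhaust this space, because $w\neq0$ makes $\rho\mapsto b_\rho$ injective. For $b=b_\rho$ the left hand side of (\ref{master}) is a multiple of $F$ of degree at most $n$, whose coefficient of $\la^n$ is $\nu/2+\dot x_\rho$. This proves the first claim.

The left hand side of (\ref{div}) has degree at most $2n$. Hence $\deg C\leq n$, and $Q_2$ is polynomial in the momenta. By (\ref{master}), the $a$-derivative of that left hand side is $-2\dot x\,B\,F$, a multiple of $F$, so $\dot R=0$. Therefore
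\[
S_1^2-2G\,S_2=Q_1^2-2G\,Q_2=P_y^{2N}\big(\nu^2\la\,F^2+R\big)
\]
is a function of $H$ and $P_y$ only, and $S_2$ is an integral. Independence is checked as in Theorem \ref{even}.
\end{pf}

\noindent{\bf Remark:} Valent's linear ODE also follows from (\ref{master}). Put $u=\la-a$. The operator on the left of (\ref{master}) sends $f(a)\,u^k$ to $(k+\frac12)f\,u^k-\dot f\,u^{k+1}$. So it is injective on formal series in $u$, and it sends $T=\sum_{s\geq1}x^{(s)}u^{s-1}/(1/2)_s$ to $\dot x$, where $(z)_s=z(z+1)\cdots(z+s-1)$. Hence $B=F(a+u)\,T$. Comparing the coefficients of $u^{n-1}$, with $B$ and $x$ as in Proposition \ref{general}, we obtain
\[
\sum_{s=0}^n\frac{F^{(n-s)}(a)}{(n-s)!}\,\frac{x^{(s)}}{(1/2)_s}=\Big(n+\frac12\Big)\nu\,a+{\rm const}.
\]

\end{document}
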